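\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\cB{\mathcal B}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Op{\operatorname{Op}}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Exact order of the discrepancy in homogenization}}
\centerline{\textbf{of non-symmetric convolution type operators}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\medskip
We consider the operators
$$
(\A_\eps u)(x)=\eps^{-d-2}\int_{\R^d}a((x-y)/\eps)\,\mu(x/\eps,y/\eps)\,(u(x)-u(y))\,dy
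$$
with an integrable kernel $a\ge0$ and a periodic coefficient $\mu$ lying between two positive constants. No symmetry is required. Piatnitski, Sloushch, Suslina and Zhizhina approximated $(\A_\eps+I)^{-1}$ in the operator norm in $L_2(\R^d)$ with error $O(\eps)$ when $a$ has a finite third moment. Assuming only a finite second moment, we find the exact order of this error in $L_p(\R^d)$, $1<p<\infty$, for every pair $(a,\mu)$. For $p=1,\infty$ we find it up to an additive term $\eps^2\log(e/\eps)$. This gives a necessary and sufficient condition for the rate $O(\eps)$, the same for all $1\le p\le\infty$. The condition restricts only the components of the jumps orthogonal to the effective drift. We also construct a corrector, for which the error in $L_p$, $1<p<\infty$, is $O(\eps^2)$ if and only if these components have a finite fourth moment.

\bigskip
\noindent\textbf{Keywords}: convolution type operators, periodic homogenization, two-sided operator estimates, effective drift, corrector.

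\section*{Introduction}

\noindent{\sl Studied problem and description of results}

Let $\A_\eps$, $0<\eps\le1$, be the operator written in the abstract, and put $M_k(a)=\int|z|^ka(z)\,dz$. Its behaviour for small $\eps$ is described by an effective operator $\A^0=-\operatorname{div}g^0\nabla$, an effective drift $\alpha\in\R^d$ and a periodic invariant density $q_0$. Their definitions are recalled in \S1. Set
$$
R^0_\eps=(\A^0+\eps^{-1}\alpha\cdot\nabla+I)^{-1},\qquad
E_p(\eps)=\bigl\|(\A_\eps+I)^{-1}-R^0_\eps[q_0^\eps]\bigr\|_{L_p(\R^d)\to L_p(\R^d)},
$$
where $[q_0^\eps]$ is multiplication by $q_0(x/\eps)$. The main result of Piatnitski, Sloushch, Suslina and Zhizhina \cite[Theorem 4.1]{PSSZ} states that $E_2(\eps)\le C\eps$ if $M_3(a)<\infty$.

We assume only $M_2(a)<\infty$, which is needed to define $g^0$. Let $z_\perp$ be the orthogonal projection of $z$ onto $\alpha^\perp$, so that $z_\perp=z$ if $\alpha=0$. Put
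\begin{gather}
\bar a(z)=a(z)\int_{[0,1)^d}q_0(x)\mu(x,x-z)\,dx,\qquad
F_{j,h}(\xi)=\int_{|z_\perp|\le1/h}(\xi\cdot z_\perp)^j\,\bar a(z)\,dz,\quad j=3,4,\label{F}\\
\rho(\eps)=\eps^2+\int_{\R^d}|z_\perp|^2\min\{1,\eps^2|z_\perp|^2\}\,a(z)\,dz,\qquad
\Phi(\eps)=\rho(\eps)+\eps\bigl(\kappa+\|F_{3,\eps}\|\bigr).\label{Phi}
\end{gather}
Here $\|F\|=\max_{|\xi|=1}|F(\xi)|$. The number $\kappa\in\{0,1\}$ vanishes exactly when the local drifts of the operator and of its adjoint have no component orthogonal to $\alpha$; see \eqref{kappa}. Our main result, Theorem \ref{main}, is the two-sided estimate
\begin{equation}\label{intro}
c\,\Phi(\eps)\le E_p(\eps)\le C\,\Phi(\eps),\qquad 0<\eps\le1,\quad 1<p<\infty.
\end{equation}
For $p=1,\infty$ the upper bound in \eqref{intro} is false in general. We identify the additional term, and so determine $E_1$ and $E_\infty$ up to $\eps^2\log(e/\eps)$. It follows that, for each $p\in[1,\infty]$, the estimate $E_p(\eps)=O(\eps)$ holds if and only if
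\begin{equation}\label{crit}
\int_{|z_\perp|>R}|z_\perp|^2a(z)\,dz=O(R^{-1})\ \ \text{as }R\to\infty
\qquad\text{and}\qquad \sup_{h>0}\|F_{3,h}\|<\infty .
\end{equation}
This is strictly weaker than $M_3(a)<\infty$. The order $\eps$ need not be attained either: if $d=1$ and $\alpha\ne0$, then $E_p(\eps)\asymp\eps^2$ for all $1<p<\infty$.

In Theorem \ref{corr} we add a corrector and show that the error becomes exactly of order $\rho(\eps)$ for $1<p<\infty$. In particular it is of order $\eps^2$ if $M_4(a)<\infty$. No locally compact approximation can be more accurate than this.

\medskip\noindent{\sl Estimates for the rate of convergence}

Operator estimates for periodic differential operators go back to Birman and Suslina \cite{BSu1}, who treated homogenization as a threshold effect. They obtained the order $\eps^2$ with a three-term corrector in \cite{BSu2}. For the shift method of Zhikov and Pastukhova see \cite{ZhP}, and for correctors of non-self-adjoint differential operators see \cite{Pa}. Our corrector has the same three-term structure.

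The form of our answer is borrowed from probability theory. Conditions like \eqref{crit} were found by Ibragimov \cite{Ib} for the rate $n^{-1/2}$ in the central limit theorem for independent summands. Two-sided bounds by truncated second, third and fourth moments are due to Osipov, Rozovskii and Hall; see \cite{Ha}. The projection onto $\alpha^\perp$ and the term $\kappa\eps$ are particular to the present problem.

\medskip\noindent{\sl Homogenization of nonlocal convolution type operators}

Qualitative homogenization was established by Piatnitski and Zhizhina in \cite{PZ1} and, in a moving frame for non-symmetric kernels, in \cite{PZ2}. For self-adjoint $\A_\eps$ in $L_2$, the operator estimate $O(\eps)$ under $M_3(a)<\infty$ was proved in \cite{PSSZ1}. The estimate $O(\eps^2)$ with a corrector under $M_4(a)<\infty$ was proved in \cite{PSSZ2}. The non-symmetric case is the subject of \cite{PSSZ}, where it is also noted that $M_k(a)<\infty$, $2<k<3$, gives $E_2=O(\eps^{k-2})$, and that $M_2(a)<\infty$ gives $E_2\to0$. These three papers are the closest to ours.

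For symmetric L\'evy type operators, operator estimates with correctors are obtained in \cite{PSSZ3}. Expansions of arbitrary order for smooth decaying right-hand sides are constructed by Chen, Chen, Kumagai and Wang \cite{CCKW}. We are not aware of earlier operator estimates for $\A_\eps$ that are two-sided, that hold for $p\ne2$, or that include a corrector in the non-symmetric case.

\subsection{Methods}
As in \cite{BSu1,PSSZ}, we rescale and apply the Gelfand transform. We invert the fibres by the Feshbach--Schur formula. For $p\ne2$ bounds on individual fibres do not suffice, so we estimate the fibre functions in a Banach algebra of local $L_p$ multipliers. Each remainder is written as a polynomial in the quasi-momentum $\xi$ times an element of this algebra. No derivatives of the remainders are needed, which is why two moments are enough. The variable $\alpha\cdot\xi$ is counted with weight two, and this produces the projection onto $\alpha^\perp$. Away from $\xi=0$ we use the Bochner--Phillips version of Wiener's lemma \cite{BP}.

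\subsection{Structure of the paper}
In \S1 we recall the effective characteristics and introduce the algebra. Threshold expansions are derived in \S2. Upper and lower estimates for $(\A+\eps^2I)^{-1}$, $\A=\A_1$, are proved in \S3, and the main results are deduced from them in \S4. Two lemmas on multipliers are proved in the Appendix (\S5).

\subsection{Notation}
We write $\Omega=[0,1)^d$, $\widetilde\Omega=[-\pi,\pi)^d$, $B_r=\{|\xi|<r\}$ and $\ell(\eps)=\log(e/\eps)$. Functions on $\Omega$ are extended periodically, $f^\eps(x)=f(x/\eps)$, and $[f]$ is multiplication by $f$. The operator $u\mapsto\phi\int_\Omega\psi u$ is denoted by $\phi\otimes\psi$, and $f(D)$ is the Fourier multiplier with symbol $f$. We fix a real $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

For $T$ bounded in $L_2(\R^d)$, $\|T\|_p$ is its $L_p\to L_p$ norm computed on $L_2\cap L_p$. The operators in our main theorems are weak-$*$ continuous on $L_\infty$, so for them $\|T\|_\infty$ is the norm on all of $L_\infty$. Positive constants $c,C$ may depend on $d,a,\mu,p$, but not on $\eps$. The relation $f\asymp g$ means $cg\le f\le Cg$.

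\section{The operator $\A$: direct integral and estimates in $L_p$}

\subsection{Representation as a direct integral}
Throughout the paper
\begin{gather}
a\ge0,\qquad 0<\int_{\R^d}a(z)\,dz<\infty,\qquad M_2(a)<\infty;\label{h1}\\
0<\mu_-\le\mu(x,y)\le\mu_+<\infty,\qquad \mu(x+n,y+n')=\mu(x,y),\quad n,n'\in\Z^d.\label{h2}
\end{gather}
Put $k(x,z)=a(z)\mu(x,x-z)$. Then $\A=[V]-\B$, where $V(x)=\int k(x,z)\,dz\asymp1$ and $\B u(x)=\int k(x,z)u(x-z)\,dz$.

The Gelfand transform $u\mapsto(2\pi)^{-d/2}\sum_nu(x+n)e^{-i\xi\cdot(x+n)}$ decomposes a bounded periodic operator in $L_2(\R^d)$ into fibres $T(\xi)$, $\xi\in\widetilde\Omega$, acting in $L_2(\Omega)$. We denote the operator with fibres $T(\xi)$ by $\Op(T)$. If $f$ is supported in $\widetilde\Omega$, then $[\phi]f(D)[\psi]=\Op(f\,\phi\otimes\psi)$ for bounded periodic $\phi,\psi$. The fibres of $\A$ are
$$
\A(\xi)=\A(0)+\Delta(\xi),\qquad \Delta(\xi)=\int_{\R^d}a(z)(1-e^{-i\xi\cdot z})S_z\,dz,\qquad S_zu(x)=\mu(x,x-z)u(x-z),
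$$
where $\A(0)$ is $\A$ acting on periodic functions. We take the following facts from \cite[Proposition 1.1, Corollaries 1.2 and 1.14]{PSSZ}.

\begin{proposition}\label{known}
Zero is an isolated eigenvalue of $\A(0)$ with Riesz projector $P=\1\otimes q_0$, where $\A(0)^*q_0=0$, $0<q_-\le q_0\le q_+<\infty$ and $\int_\Omega q_0=1$. For $\xi\in\widetilde\Omega$ the spectrum of $\A(\xi)$ lies in the half-plane $\Re\lambda\ge c|\xi|^2$.
\end{proposition}

Let $\cB$ be the Banach algebra of operators in $L_2(\Omega)$ that are bounded in both $L_1(\Omega)$ and $L_\infty(\Omega)$, normed by the larger of these two norms.

\begin{lemma}\label{cell}
Let $T=\A(\xi)+\lambda I$ with $\lambda\ge0$, or $T=\A(0)+P$. If $T$ is invertible in $L_2(\Omega)$, then $T^{-1}\in\cB$.
\end{lemma}

\begin{proof}
The kernel of the integral part of $\A(\xi)$ is dominated by $\mu_+\widetilde a(x-y)$, where $\widetilde a=\sum_na(\cdot+n)\in L_1(\Omega)$. Split it according to whether $\widetilde a(x-y)$ exceeds a large level. This gives $T=T_0-T_1$, where $T_1$ has a bounded kernel and $T_0$ differs from $[V+\lambda]$ (with $\lambda=0$ in the second case) by an operator of small norm in $\cB$. Thus $T_0^{-1}\in\cB$. In the identity
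$$
T^{-1}=T_0^{-1}+T_0^{-1}(T_1+T_1T^{-1}T_1)T_0^{-1}
$$
the operator in parentheses is bounded from $L_1(\Omega)$ to $L_\infty(\Omega)$.
\end{proof}

\subsection{Effective characteristics}
Put $Q=I-P$, $\langle T\rangle=(T\1,q_0)$ and $N_0=(\A(0)+P)^{-1}-P\in\cB$. Then $PTP=\langle T\rangle P$, $\A(0)N_0=Q$ and $PN_0=N_0P=0$. Define the bounded real vector functions
$$
w(x)=\int z\,k(x,z)\,dz,\qquad w^*(x)=\int z\,k(x+z,z)q_0(x+z)\,dz,\qquad v=N_0w,\qquad v^*=N_0^*w^*.
$$
They satisfy $\int_\Omega q_0v=\int_\Omega v^*=0$. We write $v_\xi=\xi\cdot v$, and likewise for $v^*,w,w^*$. The effective drift and matrix of \cite[\S2.2]{PSSZ} are given by
$$
\alpha=\int_\Omega q_0w=\int_\Omega w^*,\qquad
g^0\xi\cdot\xi=\frac12\int(\xi\cdot z)^2\bar a(z)\,dz+\int_\Omega v_\xi w^*_\xi .
$$
Using $\A(0)v=w-\alpha$ and $\int_\Omega q_0\A(0)(v_\xi^2)=0$, and then Jensen's inequality in $x$, we get
$$
g^0\xi\cdot\xi=\frac12\int_\Omega\!\int q_0(x)k(x,z)\bigl(\xi\cdot z-v_\xi(x)+v_\xi(x-z)\bigr)^2dz\,dx
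\ge\frac{q_-\mu_-}2\int(\xi\cdot z)^2a(z)\,dz .
$$
Hence $g^0$ is positive definite. Note also that $\mu_-a\le\bar a\le\mu_+a$. We set
\begin{equation}\label{kappa}
\kappa=0\ \text{ if }\ w_\perp=w^*_\perp=0\ \text{ a.e.},\qquad \kappa=1\ \text{ otherwise.}
\end{equation}
Since $\A(0)v_\perp=w_\perp$ and $\A(0)^*v^*_\perp=w^*_\perp$, the equality $\kappa=0$ is equivalent to $v_\perp=v_\perp^*=0$. Finally, introduce the real cubic forms
\begin{equation}\label{t}
\begin{gathered}
t^0(\xi)=\int_\Omega\!\int k(x,z)\Bigl(\frac{(\xi\cdot z)^2}2\bigl(v^*_\xi(x)+q_0(x)v_\xi(x-z)\bigr)+(\xi\cdot z)\,v^*_\xi(x)v_\xi(x-z)\Bigr)dz\,dx,\\
t_h(\xi)=\tfrac16F_{3,h}(\xi)+t^0(\xi_\perp).
\end{gathered}
\end{equation}
Observe that $\|t_h-\frac16F_{3,h}\|\le C\kappa$. From now on $\eta=\xi_\perp$ and $\tau=\alpha\cdot\xi$. The vector $\xi-\eta$ equals $\tau\alpha/|\alpha|^2$ if $\alpha\ne0$, and vanishes otherwise.

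\subsection{Local norms}
Put $\|T\|_{(p)}=\max\{\|T\|_p,\|T\|_{p'}\}$, where $1/p+1/p'=1$. By interpolation, $\|T\|_2\le\|T\|_{(p)}\le\|T\|_{(1)}$. For an operator function $T(\xi)$ on a set $U\subset B_1$ define
$$
\|T\|_{p,U}=\inf\bigl\{\|\Op(\widetilde T)\|_{(p)}:\ \widetilde T=T\text{ a.e. on }U\bigr\}.
$$
This is the norm in a quotient of a Banach algebra by a closed ideal, so it is complete and submultiplicative. It dominates $\operatorname{ess\,sup}_U\|T(\xi)\|$. A scalar function $f$ is identified with $fI$. If $\psi$ vanishes outside $U$, then $\|\Op(\psi T)\|_{(p)}\le\|\Op(\psi)\|_{(p)}\|T\|_{p,U}$.

The letter $W$ stands for any function of the form
$$
W(\xi,z)=\int_{[0,1]^2}e^{-iu_1\eta\cdot z-iu_2(\xi-\eta)\cdot z}\,d\nu(u),
$$
where $\nu$ is a fixed finite complex measure. The next lemma is proved in \S5.

\begin{lemma}\label{tools}
{\rm(a)} $\|\Op(\chi^2f)\|_{(p)}\le C\|f(D)\|_p$. In particular, $\|\xi_j\|_{1,B_r}\le Cr$ for $r\le1$.

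{\rm(b)} If $T\in\cB$ does not depend on $\xi$, then $\|T\|_{1,B_1}\le C\|T\|_{\cB}$.

{\rm(c)} $\bigl\|\int f(z)W(\xi,z)S_z\,dz\bigr\|_{1,B_1}\le C\|f\|_{L_1}$.

{\rm(d)} For $\phi,\psi\in L_\infty(\Omega)$, the function $\chi^2(\xi)(T(\xi)\phi,\psi)$ is a Fourier multiplier in $L_p(\R^d)$ of norm at most $C\|\phi\|_{L_\infty}\|\psi\|_{L_\infty}\|\Op(T)\|_p$. Consequently, $\|\langle T\rangle\|_{p,U}\le C\|T\|_{p,U}$.
\end{lemma}

\subsection{The resolvent away from the threshold}
Let $X_h=\Op(\chi(\xi/h))$.

\begin{lemma}\label{high}
Let $0<\eps\le1$, $0<\delta\le1/2$ and $\delta/4\le h\le\delta$. Then
$$
\|(\A+\eps^2I)^{-1}\|_{(1)}\le C\eps^{-2},\qquad \|(\A+\eps^2I)^{-1}(I-X_h)\|_{(1)}\le C(\delta).
$$
\end{lemma}

\begin{proof}
We have $\B\1=V$ and $\B^*q_0=Vq_0$. Hence $[V+\eps^2]^{-1}\B$ has norm at most $1-c\eps^2$, both in $L_\infty$ and in $L_1$ with the weight $q_0(V+\eps^2)$. The first estimate follows from the Neumann series.

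For the second we use the theorem of Bochner and Phillips \cite{BP}: an element of the convolution algebra $\ell_1(\Z^d;\cB)$ is invertible if its Fourier series is invertible in $\cB$ at every point. (The case $d>1$ follows from the case $d=1$ by induction.)

Identify $L_p(\R^d)$ with $\ell_p(\Z^d;L_p(\Omega))$. Then $G_\eps=\A+\eps^2I+X_{\delta/8}$ is convolution with an element of $\ell_1(\Z^d;\cB)$, because the $n$-th coefficient of $\B$ has norm at most $\mu_+\int_{n+[-1,1]^d}a$. Its Fourier series is
$$
[e^{i\xi\cdot x}]\bigl(\A(\xi)+\eps^2+\chi(8\xi/\delta)\bigr)[e^{-i\xi\cdot x}].
$$
By Proposition \ref{known} and Lemma \ref{cell}, this is invertible in $\cB$ for all $\xi\in\widetilde\Omega$ and $0\le\eps\le1$. So $G_\eps^{-1}$ belongs to $\ell_1(\Z^d;\cB)$ and is continuous, hence bounded, in $\eps\in[0,1]$. Since $X_{\delta/8}(I-X_h)=0$, we have $(\A+\eps^2I)^{-1}(I-X_h)=G_\eps^{-1}(I-X_h)$.
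\end{proof}

\section{Threshold characteristics near zero}

\subsection{Expansion of $\A(\xi)$}
In this section $0<\eps\le h\le\delta\le1/2$, $\xi\in B_\delta$, and the constants do not depend on $\eps,h,\delta$. Put
$$
\theta(h)=h^{-2}\rho(h)=1+\int\min\{|z_\perp|^4,h^{-2}|z_\perp|^2\}\,a(z)\,dz .
$$
This function is non-increasing, and $h^2\theta(h)\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int|z|\min\{|z_\perp|^2,h^{-1}|z_\perp|\}\,a(z)\,dz\le C\theta(h)^{1/2}.
\end{equation}
In particular $\|t_h\|\le C\theta(h)^{1/2}$.

Assign weight one to $h,\xi_1,\dots,\xi_d$ and weight two to $\tau$. We write $T=O_j(b)$ if
$$
T=\sum\pi\,T_\pi,\qquad \|T_\pi\|_{1,B_\delta}\le Cb,
$$
where $\pi$ runs over the monomials of weight $j$ in these variables. The following rules are immediate from Lemma \ref{tools}:
\begin{gather*}
O_j(b)O_l(b')\subset O_{j+l}(bb'),\qquad O_{j+1}(b)\subset O_j(b)\subset O_{j+1}(b/h),\\
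O_3(b)\subset O_2(\delta b),\qquad \langle O_j(b)\rangle\subset O_j(b),\qquad \eps^2=O_2(1).
\end{gather*}
A fixed form $F$ of degree $j$ with coefficients in $\cB$ satisfies $F(\xi)=O_j(1)$ and $F(\xi)-F(\eta)=O_{j+1}(1)$.

Let $\varphi(y)=1-e^{-iy}-iy-y^2/2$. Then $\Delta=\Delta_1+\Delta_2+\Gamma$, where
$$
\Delta_1=i\!\int(\xi\cdot z)a(z)S_z\,dz,\qquad \Delta_2=\frac12\int(\xi\cdot z)^2a(z)S_z\,dz,\qquad \Gamma=\int\varphi(\xi\cdot z)a(z)S_z\,dz .
$$
Put $\bar r(\xi)=\langle\Gamma(\xi)\rangle=\int\varphi(\xi\cdot z)\bar a(z)\,dz$ and $\gamma(\delta)=\delta+\int|z|^2\min\{1,\delta|z|\}a(z)\,dz$. Note that $\gamma(\delta)\to0$ as $\delta\to0$.

\begin{lemma}\label{taylor}
With $\theta=\theta(h)$ we have
\begin{gather}
\Gamma(\xi)=O_2(\gamma(\delta)),\qquad \Gamma(\eta)=O_3(\theta^{1/2}),\qquad \Gamma(\xi)-\Gamma(\eta)=O_4(\theta^{1/2}),\label{G1}\\
\bar r(\eta)=-\tfrac i6F_{3,h}+O_4(\theta),\label{G2}\\
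\bar r(\eta)=-\tfrac i6F_{3,h}-\tfrac1{24}F_{4,h}+O_5\Bigl(\int_{|z_\perp|\le1/h}|z_\perp|^5a\Bigr)+O_2\Bigl(\int_{|z_\perp|>1/h}|z_\perp|^2a\Bigr).\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
Put $y=\eta\cdot z=\xi\cdot z_\perp$ and $y'=(\xi-\eta)\cdot z$. Then $y'$ is $\tau$ times a linear function of $z$. Taylor's formula with integral remainder gives, with various functions $W$,
\begin{gather*}
\varphi(y+y')=(y+y')^2W=(y+y')^3W,\\
\varphi(y)=y^2W=y^3W=-\tfrac i6y^3+y^4W=-\tfrac i6y^3-\tfrac1{24}y^4+y^5W,\\
\varphi(y+y')-\varphi(y)=y'yW+y'^2W=y'y^2W+y'^2W .
\end{gather*}
We integrate these identities, take the monomials outside the integral and apply Lemma \ref{tools}(c).

For the first relation in \eqref{G1}, use the cubic expression when $|z|\le1/\delta$ and the quadratic one otherwise. For all the other relations, use the first expression in the relevant line when $|z_\perp|>1/h$. This region contributes
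$$
O_2\Bigl(\int_{|z_\perp|>1/h}|z_\perp|^2a\Bigr)\ \text{ to }\Gamma(\eta),\qquad
O_3\Bigl(\int_{|z_\perp|>1/h}|z||z_\perp|a\Bigr)+O_4(1)\ \text{ to }\Gamma(\xi)-\Gamma(\eta).
$$
When $|z_\perp|\le1/h$, use the expression of the required weight. The rule $O_j(b)\subset O_{j+1}(b/h)$, the definition of $\theta$ and \eqref{CS} then give the claims.
\end{proof}

\subsection{The Schur complement}
We have $\|\Delta+\eps^2\|_{1,B_\delta}\le C\delta$. So for small $\delta$ the Neumann series defines
\begin{equation}\label{N}
N=N_0\bigl(I+(\Delta+\eps^2)N_0\bigr)^{-1}=N_0-N_0\Delta_1N_0+O_2(1).
\end{equation}
This operator inverts $Q(\A(\xi)+\eps^2)Q$ on the range of $Q$, and $PN=NP=0$. Block inversion with respect to $P$ and $Q$ gives the Feshbach--Schur formula
\begin{equation}\label{FS}
(\A(\xi)+\eps^2I)^{-1}=N+s^{-1}\Pi,\qquad \Pi=(I-N\Delta)P(I-\Delta N),\qquad s=\eps^2+\langle\Delta\rangle-\langle\Delta N\Delta\rangle .
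\end{equation}
Here $s\ne0$, because $\A(\xi)+\eps^2I$ is invertible. Put
$$
m(\xi)=(g^0\xi\cdot\xi+i\tau+\eps^2)^{-1},\qquad r=s-m^{-1},\qquad P_1(\xi)=-i(v_\eta\otimes q_0+\1\otimes v^*_\eta).
$$

\begin{proposition}\label{thr}
For sufficiently small $\delta$, with $\theta=\theta(h)$,
\begin{gather}
\Pi=P+P_1+O_2(1),\qquad P_1=O_1(\kappa),\label{Pi}\\
r=\bar r(\xi)+O_3(\kappa)+O_4(1),\qquad r=\bar r(\eta)-it^0(\eta)+O_4(\theta^{1/2}),\label{r1}\\
r=O_2(\gamma(\delta)),\qquad r=O_3(\theta^{1/2}),\qquad r=-it_h+O_4(\theta).\label{r2}
\end{gather}
\end{proposition}

\begin{proof}
By the definitions in \S1.2, $\Delta_1P=iw_\xi\otimes q_0$ and $P\Delta_1=i\1\otimes w^*_\xi$. Hence
\begin{equation}\label{vv}
N_0\Delta_1P=iv_\xi\otimes q_0,\qquad P\Delta_1N_0=i\1\otimes v_\xi^* .
\end{equation}
Since $\Delta':=\Delta_2+\Gamma=O_2(1)$, relations \eqref{N} and \eqref{vv} give \eqref{Pi}. They also give $\langle\Delta_1\rangle=i\tau$ and $\langle\Delta_2\rangle-\langle\Delta_1N_0\Delta_1\rangle=g^0\xi\cdot\xi$. Therefore
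\begin{align*}
r-\bar r(\xi)&=\langle\Delta_1N_0\Delta_1\rangle-\langle\Delta N\Delta\rangle\\
&=-\langle\Delta_1N_0\Delta'\rangle-\langle\Delta'N_0\Delta_1\rangle+\langle\Delta_1N_0\Delta_1N_0\Delta_1\rangle+O_4(1).
\end{align*}
Each of the three displayed terms contains one of the factors \eqref{vv}, and these factors are $O_1(\kappa)+O_2(1)$. This proves the first relation in \eqref{r1}.

By \eqref{G1}, replacing $\Delta'$ by $\Delta_2$ costs $O_4(\theta^{1/2})$. After this replacement the three terms add up to $-it^0(\xi)$, by \eqref{vv} and \eqref{t}. Replacing $\xi$ by $\eta$ in $t^0$ and in $\bar r$ costs $O_4(\theta^{1/2})$ again. This proves the second relation in \eqref{r1}. Now \eqref{r2} follows from \eqref{r1}, \eqref{G1} and \eqref{G2}.
\end{proof}

\section{Approximation of the resolvent $(\A+\eps^2I)^{-1}$}

\subsection{Approximation of the fibres}
The following lemma is proved in \S5.

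\begin{lemma}\label{mult}
{\rm(a)} $\|m(D)\|_1\le\eps^{-2}$. For $\psi\in C_0^\infty(\R^d\setminus\{0\})$ and every $h>0$ we have $\|\psi(D/h)m(D)\|_1\le C_\psi h^{-2}$.

{\rm(b)} For $1<p<\infty$ the functions $\eps^2m$, $\eps\xi_jm$, $\xi_j\xi_lm$ and $\tau m$ are Fourier multipliers in $L_p(\R^d)$, with norms bounded uniformly in $\eps$.
\end{lemma}

Fix $p\in[1,\infty]$, and let $\eps\le\delta/4$. Put $h_k=2^k\eps$, and choose $n$ so that $\delta/4<h_n\le\delta/2$. Define
$$
U_0=B_{2\eps},\quad \psi_0=\chi(\xi/\eps);\qquad U_k=B_{2h_k}\setminus B_{h_k/2},\quad \psi_k=\chi(\xi/h_k)-\chi(\xi/h_{k-1}),\quad 1\le k\le n .
$$
Then $\psi_k$ vanishes outside $U_k$, $\sum_k\psi_k=\chi(\xi/h_n)$ and $\|\Op(\psi_k)\|_{(1)}\le C$.

If $1<p<\infty$, we call the single pair $(U,h)=(B_\delta,\eps)$ \emph{admissible}. If $p=1,\infty$, the admissible pairs are $(U_k,h_k)$, $0\le k\le n$. In the latter case Lemmas \ref{tools}(a) and \ref{mult}(a) give
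\begin{equation}\label{end}
\|\xi_j\|_{1,U_k}\le Ch_k,\qquad \|m\|_{1,U_k}\le Ch_k^{-2},\qquad \|\tau m\|_{1,U_k}\le C,
\end{equation}
the last bound because $i\tau m=1-(g^0\xi\cdot\xi+\eps^2)m$. So in both cases $\|\pi m\|_{p,U}\le C$ for every monomial $\pi$ of weight two. A monomial of weight $2l$ is a product of $l$ such monomials. Hence, for every admissible pair,
\begin{equation}\label{rule}
\|m^lO_j(b)\|_{p,U}\le Cb\,h^{j-2l},\qquad j\le2l,
\end{equation}
with $C$ independent of $\delta$. By \eqref{r2} we can therefore fix $\delta=\delta(a,\mu,p)$ so small that $\|mr\|_{p,U}\le1/2$ for all admissible pairs. From now on the constants may depend on $\delta$. We have
\begin{equation}\label{s}
s^{-1}-m=-m^2r(1+mr)^{-1}=-m^2r+m^3r^2(1+mr)^{-1},\qquad \|(1+mr)^{-1}\|_{p,U}\le2 .
\end{equation}
Put
$$
Z_0=(\A(\xi)+\eps^2I)^{-1}-mP,\qquad K_h=mP_1+im^2t_hP,\qquad Z_1=Z_0-K_\eps .
$$

\begin{proposition}\label{fibre}
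For every admissible pair, $\|Z_0-K_h\|_{p,U}\le C\theta(h)$.
\end{proposition}

\begin{proof}
By \eqref{FS}, \eqref{Pi} and \eqref{s},
$$
Z_0-K_h=N+s^{-1}O_2(1)+(s^{-1}-m)P_1-m^2(r+it_h)P+m^3r^2(1+mr)^{-1}P .
$$
By \eqref{r2} we have $rP_1=O_4(\theta^{1/2})$, $r+it_h=O_4(\theta)$ and $r^2=O_6(\theta)$. It remains to apply \eqref{rule}.
\end{proof}

\subsection{Upper estimates}
For $0<\eps\le1$ put
\begin{gather*}
\Xi_0=(\A+\eps^2I)^{-1}-m(D)[q_0],\qquad \Xi_1=\Xi_0-\mathcal K,\\
\mathcal K=-\sum_j[v_{\perp,j}]\,\partial_jm(D)[q_0]-\sum_j\partial_jm(D)[v^*_{\perp,j}]-t_\eps(\nabla)m(D)^2[q_0].
\end{gather*}
Insert $\chi(D/h_n)+(I-\chi(D/h_n))$ next to $m(D)$ in each term. Since $t_\eps(i\xi)=-it_\eps(\xi)$, the first summand produces the fibres $\chi(\xi/h_n)mP$ and $\chi(\xi/h_n)K_\eps$. Split the second summand into dyadic pieces $|\xi|\sim h\ge h_n$. By Lemma \ref{mult}(a), on such a piece the symbols $m$, $\xi_jm$ and $t_\eps m^2$ have $L_1$ multiplier norms $O(h^{-2})$, $O(h^{-1})$ and $O(\|t_\eps\|h^{-1})$. These bounds are summable. Together with Lemma \ref{high} this gives, for $\eps\le\delta/4$,
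\begin{equation}\label{split}
\Xi_j=\Op\bigl(\chi(\xi/h_n)Z_j\bigr)+\Xi_j',\qquad \|\Xi_0'\|_{(1)}\le C,\qquad\|\Xi_1'\|_{(1)}\le C\theta(\eps)^{1/2}.
\end{equation}
For $\delta/4<\eps\le1$ the same two lemmas give $\|\Xi_j\|_{(1)}\le C$.

\begin{theorem}\label{upper}
Let $0<\eps\le1$. If $1<p<\infty$, then $\|\Xi_1\|_p\le C\theta(\eps)$ and $\|\Xi_0\|_p\le C\eps^{-2}\Phi(\eps)$. If $p=1,\infty$, then $\|\Xi_1\|_p\le C\theta(\eps)\ell(\eps)$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le\delta/4$. For $1<p<\infty$ combine \eqref{split} with Proposition \ref{fibre}, and note that $\|K_\eps\|_{p,B_\delta}\le C\eps^{-1}(\kappa+\|F_{3,\eps}\|)$ by \eqref{rule}.

For $p=1,\infty$ use the partition $\{\psi_k\}$. We have $\sum_k\theta(h_k)\le C\theta(\eps)\ell(\eps)$, and
\begin{equation}\label{F3sum}
\sum_kh_k^{-1}\|F_{3,h_k}-F_{3,\eps}\|\le C\int_{|z_\perp|\le1/\eps}|z_\perp|^3\sum_{h_k>1/|z_\perp|}h_k^{-1}\;a(z)\,dz\le C\theta(\eps).
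\end{equation}
The last estimate shows that $\sum_k\|K_{h_k}-K_\eps\|_{1,U_k}\le C\theta(\eps)$. Apply Proposition \ref{fibre} on each $U_k$ and sum.
\end{proof}

\subsection{Lower estimates}

\begin{theorem}\label{lower}
For $1\le p\le\infty$ and $0<\eps\le1$ we have $\|\Xi_1\|_p\ge c\,\theta(\eps)$ and $\|\Xi_0\|_p\ge c\,\eps^{-2}\Phi(\eps)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} The functions $u_l=e^{ilx_1}\1_\Omega(x)$, not extended periodically, have norm one in every $L_p(\R^d)$ and tend weakly to zero in $L_2(\R^d)$. The operator $[\1_\Omega]\B$ is compact in $L_2$, being a norm limit of Hilbert--Schmidt operators. So is $[\1_\Omega]f(D)$ for bounded $f$ vanishing at infinity. Since
$$
(\A+\eps^2I)^{-1}=[V+\eps^2]^{-1}\bigl(I+\B(\A+\eps^2I)^{-1}\bigr),
$$
we get $(\Xi_ju_l,u_l)\to\int_\Omega(V+\eps^2)^{-1}$. Thus $\|\Xi_j\|_p\ge c$ for $j=0,1$. This proves the theorem if $\eps>\delta/4$ or $\alpha^\perp=\{0\}$, and we now exclude these cases.

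\emph{Step 2.} Let $h=\eps$, $\theta=\theta(\eps)$, $\eta\in\alpha^\perp$ and $|\eta|\le\eps$. Then $m(\eta)$ is real and $m(\eta)\asymp\eps^{-2}$. The norm of a Fourier multiplier dominates the supremum of its symbol. Hence Lemma \ref{tools}(d) and \eqref{split} give
\begin{equation}\label{me}
|(Z_j(\eta)\phi,\psi)|\le C\|\phi\|_{L_\infty}\|\psi\|_{L_\infty}\bigl(\|\Xi_j\|_p+\theta^{1/2}\bigr).
\end{equation}
Here and below, bounds that hold for almost all $\xi$ extend to $\alpha^\perp$ by continuity.

By \eqref{FS}, $\langle Z_0\rangle=s^{-1}-m$, while $\langle K_\eps(\eta)\rangle=im^2t_\eps(\eta)$ is purely imaginary. So $\Re\langle Z_j(\eta)\rangle=\Re(s^{-1}-m)$ for both $j$.

Put $J(\eta)=-\Re\bar r(\eta)$. We have $-\Re\varphi(y)\asymp\min\{y^2,y^4\}$ and $|\varphi(y)|\le C|y|\min\{|y|,y^2\}$. Therefore
$$
J(\eta)\asymp\int\min\{(\eta\cdot z)^2,(\eta\cdot z)^4\}\,a(z)\,dz,\qquad |\bar r(\eta)|^2\le C|\eta|^2J(\eta).
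$$
Take $|\eta|=b\eps$ with $0<b\le1$. By \eqref{r1} and $\eps^2\theta\le C$,
$$
-\Re r\ge J-C\eps^4\theta^{1/2},\qquad |r|^2\le Cb^2\eps^2J+C\eps^6 .
$$
So \eqref{s} yields $\Re(s^{-1}-m)\ge(1-Cb^2)m^2J-C\theta^{1/2}$. Fix $b$ with $Cb^2\le1/2$.

If $\{e_i\}$ is an orthonormal basis of $\alpha^\perp$, then $\sum_iJ(b\eps e_i)\ge c\eps^4(\theta-1)$. With \eqref{me} this gives $\theta\le C(\|\Xi_j\|_p+\theta^{1/2})$, hence $\theta\le C(\|\Xi_j\|_p+1)$. By Step 1, $\theta\le C\|\Xi_j\|_p$ for $j=0,1$.

\emph{Step 3.} By Proposition \ref{fibre}, $\|Z_0(\eta)-K_\eps(\eta)\|\le C\theta$. So \eqref{me} and Step 2 give
$$
|(K_\eps(\eps\zeta)\phi,\psi)|\le C\|\phi\|_{L_\infty}\|\psi\|_{L_\infty}\|\Xi_0\|_p,\qquad \zeta\in\alpha^\perp,\ |\zeta|=1 .
$$
For the pairs $(\phi,\psi)=(\1,q_0)$, $(\1,Q^*v_\zeta)$ and $(Qv^*_\zeta,q_0)$, the left-hand side equals
$$
m^2\eps^3|t_\eps(\zeta)|,\qquad m\eps\|v_\zeta\|_{L_2}^2,\qquad m\eps\|v^*_\zeta\|^2_{L_2},
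$$
respectively. Thus $\eps^{-1}(\|t_\eps\|+\kappa)\le C\|\Xi_0\|_p$. It remains to recall that $\|F_{3,\eps}\|\le6\|t_\eps\|+C\kappa$.
\end{proof}

\subsection{The cases $p=1$ and $p=\infty$}
Define
\begin{equation}\label{beta}
\beta(h)=\|F_{4,h}\|\ \text{ if }\alpha\ne0,\qquad
\beta(h)=\max_{g^0\xi\cdot\xi=1}F_{4,h}(\xi)-\min_{g^0\xi\cdot\xi=1}F_{4,h}(\xi)\ \text{ if }\alpha=0 .
\end{equation}

\begin{theorem}\label{ends}
For $p=1,\infty$ and $0<\eps\le1$,
$$
\|\Xi_0\|_p+\ell(\eps)\asymp\eps^{-2}\Phi(\eps)+\int_\eps^1\beta(h)\frac{dh}h+\ell(\eps).
$$
\end{theorem}

\begin{proof}
We may assume that $\eps\le\delta/4$. Put $\Psi=\eps^{-2}\Phi(\eps)+\ell(\eps)$ and $\beta_k=\beta(h_k)$. The oscillation of $\beta$ on $[h_k,h_{k+1}]$ is at most $C\int_{1/h_{k+1}<|z_\perp|\le1/h_k}|z_\perp|^4a$. Hence the integral in the theorem differs from $\log2\sum_k\beta_k$ by $O(\theta(\eps))$, and we may work with the sum.

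\emph{Step 1. Reduction to a scalar symbol.} Let $h=h_k$, and put
$$
\sigma(h)=\int\min\{h|z_\perp|^5,h^{-2}|z_\perp|^2\}a(z)\,dz,\qquad r_1=-\tfrac1{24}F_{4,h},\qquad r_2=r-r_1 .
$$
If $\alpha=0$, then $\bar r(\xi)=\bar r(\eta)$. If $\alpha\ne0$, then $\bar r(\xi)-\bar r(\eta)=O_4(\theta(h)^{1/2})$ and $\theta(h)\le1+C\beta(h)+\sigma(h)$. In both cases the first relation in \eqref{r1}, together with \eqref{G3}, \eqref{end} and \eqref{rule}, gives
$$
\|m^2r_2\|_{1,U_k}\le Cy_k,\qquad y_k=1+h^{-1}(\kappa+\|F_{3,h}\|)+\sigma(h)+\beta_k^{1/2}.
$$
Next, $\|F_{4,h}\|\le C\min\{\theta(\eps),h^{-2}\}$. So by \eqref{end},
$$
\|mr_1\|_{1,U_k}\le C,\qquad \|m^3r_1^2\|_{1,U_k}\le C\min\{h^2\theta(\eps)^2,h^{-2}\}.
$$
Write $m^3r^2=m^3r_1^2+(mr+mr_1)m^2r_2$. Then \eqref{FS}, \eqref{Pi} and \eqref{s} give, on $U_k$,
\begin{equation}\label{Y}
Z_0=\tfrac1{24}m^2F_{4,h_k}P+Y_k,\qquad \|Y_k\|_{1,U_k}\le Cy_k+C\min\{h_k^2\theta(\eps)^2,h_k^{-2}\}.
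\end{equation}
Summing geometric series, we find that $\sum_k\sigma(h_k)$ and $\sum_k\min\{h_k^2\theta(\eps)^2,h_k^{-2}\}$ are both $O(\theta(\eps))$. With \eqref{F3sum} this yields
\begin{equation}\label{Ysum}
\sum_k\|Y_k\|_{1,U_k}\le C\Psi+C\sum_k\beta_k^{1/2}.
\end{equation}

\emph{Step 2. The upper bound.} By \eqref{split}, \eqref{Y} and \eqref{Ysum}, it suffices to show that the $L_1$ multiplier norm of $\sum_k\psi_km^2F_{4,h_k}$ is at most $C\theta(\eps)+C\sum_k\beta_k$. If $\alpha\ne0$, this follows from Lemma \ref{mult}(a) term by term.

If $\alpha=0$, let $b_k$ be the minimum in \eqref{beta} for $h=h_k$. The quartic form $F_{4,h_k}-b_k(g^0\xi\cdot\xi)^2$ has norm at most $C\beta_k$, and is again treated term by term. What remains is $(1-\eps^2m)^2\sum_kb_k\psi_k$. The first factor has multiplier norm at most $4$. Since $C\theta(\eps)\ge b_0\ge b_1\ge\dots\ge0$, the second factor
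$$
\sum_kb_k\psi_k=\sum_{k<n}(b_k-b_{k+1})\chi(\xi/h_k)+b_n\chi(\xi/h_n)
$$
has multiplier norm at most $C\theta(\eps)$.

\emph{Step 3. The lower bound.} By Theorem \ref{lower}, $\Psi\le C(\|\Xi_0\|_p+\ell(\eps))$. It remains to estimate $\sum_k\beta_k$, and we may assume that $\alpha^\perp\ne\{0\}$. By Lemma \ref{tools}(d) and \eqref{split}, the function $f=\chi(\xi/h_n)\langle Z_0\rangle$ is a multiplier in $L_1$ or $L_\infty$. It is therefore the Fourier transform of a measure $\nu$ with $\|\nu\|\le C(\|\Xi_0\|_p+1)$.

Put $L_h\xi=h\eta+h^2(\xi-\eta)$ and $\mathcal O=\{1/2<|\eta|<1,\ |\xi-\eta|<1\}$, so that $L_{h_k}\mathcal O\subset U_k$. If $\omega\in C_0^\infty(\mathcal O)$ has zero integral, then $|\widehat\omega(x)|\le C\min\{|x|,|x|^{-1}\}$. Since $|L_{2h}x|\ge2|L_hx|$,
\begin{equation}\label{test}
\sum_k\Bigl|\int\omega(\xi)f(L_{h_k}\xi)\,d\xi\Bigr|\le\int\sum_k|\widehat\omega(L_{h_k}x)|\,d|\nu|(x)\le C\|\nu\| .
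\end{equation}
For a real quartic form $F$ on $\alpha^\perp$ put $G_F(\xi)=F(\eta)(g^0\eta\cdot\eta+i\tau)^{-2}$. On $\mathcal O$ we have $h^2m(L_h\xi)=(g^0\eta\cdot\eta+i\tau)^{-1}+O(h+\eps^2h^{-2})$. So by \eqref{Y}, for $k<n$ and $\xi\in\mathcal O$,
\begin{equation}\label{fk}
f(L_{h_k}\xi)=\tfrac1{24}G_{F_{4,h_k}}(\xi)+O\bigl((h_k+\eps^2h_k^{-2})\theta(\eps)+\|Y_k\|_{1,U_k}\bigr).
\end{equation}

If $\alpha\ne0$, the function $G_F$ is constant on $\mathcal O$ only for $F=0$. If $\alpha=0$, it is constant only for multiples of $(g^0\xi\cdot\xi)^2$. In both cases these forms make up the kernel of the seminorm used in \eqref{beta}. The space of quartic forms is finite-dimensional, so there are finitely many functions $\omega_i$ as above such that $\beta(h)\le C\sum_i|\int\omega_iG_{F_{4,h}}|$ for all $h$.

Now \eqref{Ysum}--\eqref{fk} and $\beta_n\le C$ give
$$
\sum_k\beta_k\le C\Bigl(\|\Xi_0\|_p+\Psi+\sum_k\beta_k^{1/2}\Bigr).
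$$
Since $C\beta_k^{1/2}\le\beta_k/2+C^2/2$ and $n\le C\ell(\eps)$, we conclude that $\sum_k\beta_k\le C(\|\Xi_0\|_p+\Psi)$.
\end{proof}

\section{Homogenization of nonlocal convolution type operators}

\subsection{Main results}
Recall that $\rho$, $\Phi$ and $\beta$ are defined in \eqref{Phi} and \eqref{beta}. Using the cubic form \eqref{t}, define the corrector
$$
\mathcal K_\eps=-\sum_j[v^\eps_{\perp,j}]\,\partial_jR^0_\eps[q_0^\eps]-\sum_j\partial_jR^0_\eps[v^{*\eps}_{\perp,j}]-t_\eps(\nabla)(R^0_\eps)^2[q_0^\eps].
$$

\begin{theorem}\label{main}
Suppose that \eqref{h1} and \eqref{h2} hold, and let $0<\eps\le1$. If $1<p<\infty$, then
$$
\bigl\|(\A_\eps+I)^{-1}-(\A^0+\eps^{-1}\alpha\cdot\nabla+I)^{-1}[q_0^\eps]\bigr\|_{L_p(\R^d)\to L_p(\R^d)}\asymp\Phi(\eps).
$$
If $p=1$ or $p=\infty$, then $E_p(\eps)\ge c\,\Phi(\eps)$ and
$$
E_p(\eps)+\eps^2\ell(\eps)\asymp\Phi(\eps)+\eps^2\int_\eps^1\beta(h)\frac{dh}h+\eps^2\ell(\eps).
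$$
\end{theorem}

\begin{theorem}\label{corr}
Under the same assumptions, for $1<p<\infty$,
$$
\bigl\|(\A_\eps+I)^{-1}-R^0_\eps[q_0^\eps]-\eps\mathcal K_\eps\bigr\|_{L_p(\R^d)\to L_p(\R^d)}\asymp\rho(\eps).
$$
In particular, this norm is $O(\eps^2)$ if and only if $\int|z_\perp|^4a(z)\,dz<\infty$. For $p=1,\infty$ it lies between $c\rho(\eps)$ and $C\rho(\eps)\ell(\eps)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{corr}]
Conjugation by the dilation $u(x)\mapsto u(\eps x)$ preserves operator norms in every $L_p$. It carries $(\A_\eps+I)^{-1}$, $R^0_\eps$, $\eps\nabla$ and $[f^\eps]$ into $\eps^2(\A+\eps^2I)^{-1}$, $\eps^2m(D)$, $\nabla$ and $[f]$. The two norms in question are therefore $\eps^2\|\Xi_0\|_p$ and $\eps^2\|\Xi_1\|_p$. Apply Theorems \ref{upper}, \ref{lower} and \ref{ends}. The criterion for $O(\eps^2)$ follows by monotone convergence.
\end{proof}

Put $\Lambda(R)=\int_{|z_\perp|>R}|z_\perp|^2a(z)\,dz$. When $\int|z_\perp|^3a<\infty$, let $F_{3,0}$ be the form \eqref{F} without truncation.

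\begin{corollary}\label{rates}
Let $1\le p\le\infty$. Then $E_p(\eps)\to0$ as $\eps\to0$. For $0<\lambda<2$, the estimate $E_p(\eps)=O(\eps^\lambda)$ holds if and only if
\begin{itemize}
\item $\Lambda(R)=O(R^{-\lambda})$, in the case $\lambda<1$;
\item $\Lambda(R)=O(R^{-1})$ and $\sup_h\|F_{3,h}\|<\infty$, in the case $\lambda=1$;
\item $\Lambda(R)=O(R^{-\lambda})$, $\kappa=0$ and $F_{3,0}=0$, in the case $\lambda>1$.
\end{itemize}
For $1<p<\infty$, $E_p(\eps)=O(\eps^2)$ if and only if $\int|z_\perp|^4a<\infty$, $\kappa=0$ and $F_{3,0}=0$.
\end{corollary}

\begin{proof}
By dominated convergence, $\Phi(\eps)\to0$. Since $\beta(h)\le Ch^{-2}\Phi(h)$, Theorem \ref{main} shows that $E_p\to0$. It also shows that, for $\lambda<2$, the estimates $E_p=O(\eps^\lambda)$ and $\Phi=O(\eps^\lambda)$ are equivalent. We have
$$
\Lambda(1/\eps)\le\rho(\eps)-\eps^2=2\eps^2\int_0^{1/\eps}R\Lambda(R)\,dR,
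$$
so $\rho=O(\eps^\lambda)$ is equivalent to $\Lambda(R)=O(R^{-\lambda})$. Assume that this holds. If $\lambda<1$, then $\|F_{3,\eps}\|\le C\int_0^{1/\eps}\Lambda=O(\eps^{\lambda-1})$. If $\lambda>1$, then
$$
\|F_{3,\eps}-F_{3,0}\|\le C\int_{|z_\perp|>1/\eps}|z_\perp|^3a=O(\eps^{\lambda-1}).
$$
The last integral is $O(\eps)$ when $\int|z_\perp|^4a<\infty$. All the assertions now follow from \eqref{Phi}.
\end{proof}

\subsection{Concluding remarks}
\

1. If $M_3(a)<\infty$, then $E_p(\eps)\le C\eps$ for all $1\le p\le\infty$. In this case $E_p(\eps)\asymp\eps$ when $\kappa=1$ or $F_{3,0}\ne0$, and $E_p(\eps)=o(\eps)$ otherwise. This describes exactly when the estimate of \cite{PSSZ} is attained.

2. Let $d\ge2$, $\mu\equiv1$ and $a(z)=(1+|z-e_1|)^{-d-2-\lambda}$, where $e_1=(1,0,\dots,0)$ and $\lambda>0$. Then $\alpha$ is a positive multiple of $e_1$, $\kappa=0$, $F_{3,h}=0$ and $\Lambda(R)\asymp R^{-\lambda}$ for large $R$. For $\lambda<2$ we get $E_p\asymp\eps^\lambda$ for all $p$. In particular, $\lambda=1$ gives the rate $\eps$ with $M_3(a)=\infty$. For $\lambda=2$ we get $E_p\asymp\eps^2\ell(\eps)$ if $1<p<\infty$, but $E_1\asymp E_\infty\asymp\eps^2\ell(\eps)^2$. So \eqref{intro} does not extend to $p=1,\infty$.

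3. Suppose that $a$ is even and $\mu$ is symmetric. Then $q_0=1$, $\alpha=0$, $v^*=-v$ and $t_\eps=0$, and $\mathcal K_\eps$ is the corrector of \cite{PSSZ2}. Theorem \ref{corr} shows that the condition $M_4(a)<\infty$ imposed there is necessary. By Corollary \ref{rates}, the estimate of \cite{PSSZ1} holds if and only if $\Lambda(R)=O(R^{-1})$.

4. Step 1 of the proof of Theorem \ref{lower} gives $\|(\A_\eps+I)^{-1}-T\|_p\ge c\eps^2$ for every operator $T$ such that $[\1_{\eps\Omega}]T$ is compact in $L_2(\R^d)$. In this class the order $\eps^2$ in Theorem \ref{corr} cannot be improved by adding further correctors.

5. For $p=1,\infty$, Theorem \ref{main} gives the exact order of $E_p$ whenever $\Phi(\eps)+\eps^2\int_\eps^1\beta(h)\,dh/h$ is much larger than $\eps^2\ell(\eps)$. Otherwise it only places $E_p$ between $c\Phi(\eps)$ and $C\eps^2\ell(\eps)$, and we do not determine the order in that range. Also, we have not tracked the dependence of the constants on $a$ and $\mu$, and we do not claim that they are uniform as $\alpha\to0$.

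\section{Appendix. Multipliers in $L_p$}

\begin{proof}[Proof of Lemma \ref{tools}]
(a) This is a standard transference argument; cf.\ \cite{Jo}. Let $\check\chi$ be the inverse Fourier transform of $\chi$. The map $\mathcal J\{c_n\}=\sum_nc_n\check\chi(\cdot-n)$ is bounded from $\ell_p(\Z^d)$ to $L_p(\R^d)$ for all $p$. The operator $\mathcal J^*f(D)\mathcal J$ is convolution on $\Z^d$ with a sequence $\{b_n\}$ such that $\sum_nb_ne^{-i\xi\cdot n}=\chi^2f$ on $\widetilde\Omega$. By Fubini's theorem, the operator $\Op(\chi^2f)u=\sum_nb_nu(\cdot-n)$ has no larger norm in $L_p(\R^d)$. Since $\|f(D)\|_p=\|f(D)\|_{p'}$, the first claim follows. For the second take $f=\xi_j\chi(\xi/r)$.

(b) The operator acting as $T$ on each cell $n+\Omega$ has norm at most $\|T\|_{\cB}$ in $L_1$ and $L_\infty$. Its fibres are $[e^{-i\xi\cdot x}]T[e^{i\xi\cdot x}]$, where $x\in\Omega$. We have $\|[x_j]\|_{1,B_1}\le1$ and $\|\xi_j\|_{1,B_1}\le C$. The exponential series then gives $\|[e^{\pm i\xi\cdot x}]\|_{1,B_1}\le C$, and (b) follows.

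(c) The operators $e^{-i\xi\cdot z}S_z$ are the fibres of $u\mapsto\mu(x,x-z)u(x-z)$, which has norm at most $\mu_+$ in every $L_p(\R^d)$. The function $e^{i\xi\cdot z}W(\xi,z)$ is an integral of exponentials $e^{i\xi\cdot y}$ against a measure of bounded variation. So by (a), $\|\Op(\chi^2W(\cdot,z)S_z)\|_{(1)}\le C$ uniformly in $z$. Now integrate in $z$.

(d) The operator $\chi(D)[\overline\psi]\Op(T)[\phi]\chi(D)$ has fibres $\chi^2(\xi)(T(\xi)\phi,\psi)\,\1\otimes\1$, so it is the required Fourier multiplier. For the last claim, apply this and (a) to extensions of $T$ from $U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mult}]
(a) We have
$$
m(\xi)=\int_0^\infty e^{-\eps^2t}\,e^{-it\alpha\cdot\xi}\,e^{-tg^0\xi\cdot\xi}\,dt .
$$
The last two factors are the symbols of a translation and of convolution with a probability density. This gives the first bound. By scaling, $\psi(\xi/h)e^{-tg^0\xi\cdot\xi}$ has the same $L_1$ multiplier norm as $\psi(\xi)e^{-th^2g^0\xi\cdot\xi}$. That function has a fixed compact support, and each of its derivatives is $O(e^{-cth^2})$. Its multiplier norm is thus $O(e^{-cth^2})$, and integration in $t$ gives the second bound.

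(b) By the Marcinkiewicz theorem \cite[\S6.2]{Gr}, a smooth function $f$ satisfying $|\xi^\gamma\partial^\gamma f|\le C_0$ for all multi-indices $|\gamma|\le d$ is a multiplier in $L_p$, $1<p<\infty$, of norm at most $C(d,p)C_0$. Rotate the coordinates so that $\tau=|\alpha|\xi_1$. Let $\pi$ be any of the polynomials $\eps^2$, $\eps\xi_j$, $\xi_j\xi_l$, $\tau$ or $m^{-1}$. Then
$$
|\xi^\gamma\partial^\gamma\pi|\le C(\eps^2+|\xi|^2+|\tau|)\le C|m|^{-1}.
$$
By the Leibniz rule, $|\xi^\gamma\partial^\gamma m|\le C|m|$, and then $|\xi^\gamma\partial^\gamma(\pi m)|\le C$.
\end{proof}

\end{document}
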